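# Global Dynamics of the Open Dicke Model with Cavity Back-Reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condensates in optical cavities realise the Dicke model as an open system, whose phases are the attractors of its collective dynamics. These attractors have been identified by linear stability analysis and numerical integration. We construct an exact Lyapunov function for the semiclassical equations, with equal co- and counter-rotating couplings $g$, cavity detuning $\omega$, loss $\kappa$ and back-reaction $U$. It shows that every trajectory of the $N$-atom system reaches a steady state if $|U|N\le2|\omega|$, at any coupling and loss. This threshold is sharp. Beyond it we classify all trajectories for $8g^2|U|N^2<\kappa^3$, apart from one critical line, and prove that for $U>0$ a single limit cycle attracts almost all of them. At strong coupling and small loss this cycle is unstable, so the known phases do not exhaust the long time behaviour.

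---

Transversely pumped Bose–Einstein condensates in optical cavities undergo a superradiance transition described by the Dicke model [1–4]. Because photons leak out, no free energy selects the phase that is observed. A phase diagram must instead list the possible fates of all initial conditions, which is a global problem in nonlinear dynamics.

Keeling, Bhaseen and Simons [5] obtained such a diagram by combining steady state solutions, linear stability and numerical integration. They included the back-reaction of the cavity field on the atoms, and found co-existing phases and a regime of persistent oscillations. The analysis was extended in Ref. [6] and compared with finite $N$ quantum calculations in Ref. [7]. These methods cannot exclude further attractors, and the concern is a real one. Chaotic attractors appear when the co- and counter-rotating couplings differ [8]. For equal couplings none were seen in the numerical work of Refs. [6,8,9], even where the closed system is chaotic, and Ref. [9] poses this contrast as an open question.

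Here we give a global analysis for equal couplings, the case realised in Ref. [1]. Our main tool is a Lyapunov function that includes the back-reaction exactly. It shows that motion which neither stops nor settles onto one invariant surface requires the effective cavity detuning to change sign infinitely often. This turns the diagram of Ref. [5] into a theorem over explicit parameter ranges. We also find a regime in which its description of the persistent oscillations fails.

The model couples a spin $\mathbf S$ of length $N/2$ to a cavity mode $\psi$:
$$
H=\omega\psi^\dagger\psi+\omega_0S_z+US_z\psi^\dagger\psi+2g(\psi+\psi^\dagger)S_x. \tag{1}
$$
We take $g,\omega_0,\kappa>0$ and $(\omega,U)\ne(0,0)$. Write $\psi=a+ib$, $n=|\psi|^2$ and $x=2gS_x$, and let $\Omega=\omega+US_z$ be the effective detuning. The semiclassical equations of Ref. [5] are
$$
\begin{gathered}
\dot a=-\kappa a+\Omega b,\qquad \dot b=-\kappa b-\Omega a-x,\\
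\dot S_x=-(\omega_0+Un)S_y,\quad \dot S_y=(\omega_0+Un)S_x-4gaS_z,\quad \dot S_z=4gaS_y .
\end{gathered}\tag{2}
$$
Since $|x|\le gN$, we have $\limsup|\psi|\le gN/\kappa$. Each trajectory therefore has a compact, connected, invariant limit set. The equations are unchanged by parity, $(\psi,S_x,S_y)\to-(\psi,S_x,S_y)$, and by the duality $(\psi,\mathbf S,\omega)\to(\psi^*,-\mathbf S,-\omega)$, which reverses $\Omega$ [6]. The set
$$
\Sigma=\{a=0,\ \Omega=0\}
$$
is invariant. For $|U|N>2|\omega|$ it is a cylinder, on which $(S_x,S_y)$ has length $r=\sqrt{N^2/4-\omega^2/U^2}$.

The steady states are known [5,6]. They include the normal and inverted states $\Downarrow$ and $\Uparrow$, with $\psi=0$ and $S_z=\mp N/2$. Any other steady state off $\Sigma$ has $S_y=0$, $\psi=-x/(\Omega-i\kappa)$ and $f(S_z)=0$, where
$$
f=\omega_0(\Omega^2+\kappa^2)+4g^2U\left(\tfrac{N^2}{4}-S_z^2\right)+8g^2\Omega S_z,\qquad f'=2\Omega(\omega_0U+4g^2). \tag{3}
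$$
The critical couplings that we need are
$$
g_\Downarrow^2=\frac{\omega_0[(\omega-UN/2)^2+\kappa^2]}{4N(\omega-UN/2)},\qquad g_*=\frac{\kappa}{2r}\sqrt{\frac{\omega_0}{|U|}} .
$$
The polynomial $f$ can vanish identically only if $UN<-2|\omega|$ and $g=g_*$. Otherwise there are finitely many steady states off $\Sigma$.

Our results are as follows, with "almost every" referring to Lebesgue measure on the initial conditions.

**(i)** If $|U|N\le2|\omega|$, every trajectory converges to a steady state. For $\omega>|U|N/2$, almost every trajectory tends to $\Downarrow$ when $g\le g_\Downarrow$, and to one of two parity-related superradiant states when $g>g_\Downarrow$. The threshold is sharp: for any $\omega,\omega_0,g,\kappa$ and either sign of $U$, a periodic orbit $C\subset\Sigma$ exists when $|U|N$ is slightly above $2|\omega|$.

**(ii)** Let $|U|N>2|\omega|$, with $g\ne g_*$ if $U<0$, and suppose that
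$$
8g^2|U|N^2<\kappa^3. \tag{4}
$$
Then every trajectory converges to a steady state or to the unique periodic orbit $C$. For $U>0$, almost every trajectory tends to $C$. For $U<0$, the orbit $C$ exists only for $g<g_*$, and almost every trajectory tends to a steady state that is not linearly unstable.

**(iii)** Fix $\omega,\omega_0,U,N$ with $UN>2|\omega|$. If $g$ is large enough, and $\kappa$ is then taken small enough, $C$ and all steady states are linearly unstable. Almost every trajectory converges to none of them.

We will use a standard consequence of the centre-stable manifold theorem [10]: a steady state or periodic orbit with an exponent of positive real part attracts only a set of measure zero.

We begin with $U=0$, where the cavity is an ordinary damped oscillator and the argument is elementary. For any $U$, equations (2) give
$$
\dot H=-2\kappa(\Omega n+ax)=2\kappa(a\dot b-b\dot a). \tag{5}
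$$
When $\Omega=\omega$ is constant, it follows that
$$
\frac{d}{dt}\left(H-2\kappa ab+\frac{2\kappa^2a^2}{\omega}\right)=-\frac{4\kappa}{\omega}\dot a^2 .
$$
If $\dot a\equiv0$, then $b$ and $x$ are constant, so $S_y\equiv0$ and the orbit is stationary. By LaSalle's invariance principle [11], every trajectory converges to a steady state. In particular, the equal-coupling orbit described as a limit cycle in the preprint of Ref. [9] must be a transient.

For $U\neq0$ this function acquires a term proportional to $a^2\dot\Omega$ in its derivative, which has no definite sign. We will nevertheless prove the following.

**(L)** *If $U\neq 0$ and $\Omega\ge0$ at all late times, the limit set consists of steady states and points of $\Sigma$.*

By duality the same holds for $\Omega\le0$. Set $\mu=\omega_0/U$ and $E=H+\mu\omega=\Omega(n+\mu)+2ax$, so that equation (5) also reads
$$
\dot E=-\kappa E-\kappa\Omega(n-\mu). \tag{6}
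$$
We work in the half plane $a>0$, and extend the construction to $a<0$ by parity. Introduce coordinates $(c,\phi)$ through
$$
c=\frac{n+\mu}{2a},\quad R=\sqrt{c^2-\mu},\quad a=c-R\cos\phi,\quad b=R\sin\phi .
$$
For $\mu>0$, the curves of constant $c$ are circles surrounding $\psi=\sqrt\mu$. For $\mu<0$, they are arcs $\phi_0<\phi<2\pi-\phi_0$ joining $\psi=\pm i\sqrt{|\mu|}$, where $\phi_0=\arccos(c/R)$. The merit of $c$ is that its derivative involves the spin only through $E$:
$$
\dot c=\frac{h}{2a^2},\qquad h=\kappa a(\mu-n)-bE. \tag{7}
$$
Next define
$$
G=E+2\kappa(R^2\phi-cb),\qquad p=4\kappa(c\phi-b).
$$
Using equation (5) and $R^2\dot\phi=(c-a)\dot b-b(\dot c-\dot a)$, we obtain
$$
\dot G=p\,\dot c,\qquad \partial_\phi p=4\kappa a. \tag{8}
$$
Finally, consider two functions of $(c,\phi)$ alone,
$$
J=2\kappa\,\frac{(c^2+R^2)\cos\phi-2cR}{\sin\phi},\qquad \Gamma=J+2\kappa R^2\phi .
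$$
With $n=c^2+R^2-2cR\cos\phi$ and $dR/dc=c/R$, direct calculation gives
$$
dJ=-\frac{2\kappa n}{b^2}\left(2b\,dc+R^2d\phi\right),\qquad d\Gamma=p\,dc+\frac{a^2}{n}\,dJ,\qquad h=b(\Gamma-G). \tag{9}
$$
Thus $\partial_\phi\Gamma=-2\kappa a^2/\sin^2\phi$, and $\Gamma$ decreases strictly from $+\infty$ to $-\infty$ on $0<\phi<\pi$. The Lyapunov function $V$ is defined by
$$
\Gamma(c,\chi)=G,\quad 0<\chi<\pi,\qquad V=J(c,\chi). \tag{10}
$$
At fixed $c$ it increases with $G$. When the field is locked to the spin with $\Omega>0$, one has $\chi=\phi$ and $V=\mu\Omega-(x^2+\mu\kappa^2)/\Omega$.

Since $G$ contains $\phi$ itself, we must choose a branch. For $b>0$ we take $0<\phi<\pi$. For $b\le0$ we take $\pi\le\phi<2\pi$ if $h<0$, and $-\pi<\phi\le0$ if $h\ge0$. This choice is continuous wherever $h\ne0$.

Let $a_\chi$ and $n_\chi$ denote the values of $a$ and $n$ at the point $(c,\chi)$. Where $h\neq0$ and $a_\chi>0$, the function $V$ is smooth. Differentiating equation (10) and using equations (7)–(9) gives
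$$
\dot V=\frac{2\kappa\,n_\chi}{a_\chi^2\,a^2}\;h\int_\chi^\phi(c-R\cos s)\,ds<0 . \tag{11}
$$
To see the sign, note that the integrand is the value of $a$ along the circle, and is positive. For $b>0$, the factor $h=b[\Gamma(c,\phi)-\Gamma(c,\chi)]$ has the sign of $\chi-\phi$. For $b\le0$, the branch rule ensures the same.

It remains to examine the points where $ah=0$. At a zero of $h$ with $a>0$ and $b\ne0$, we have $\dot c=\dot G=0$ and $\dot a=b\dot\phi$. Equation (9) then gives
$$
\dot h=-2\kappa a^2R^2\,\dot a/b^2. \tag{12}
$$

*An orbit with $ah\equiv0$ is stationary or lies in $\Sigma$.* Suppose first that $a\equiv0$. Then $\Omega$ is constant, and if it is non-zero we find in turn $b\equiv0$, $x\equiv0$ and $S_y\equiv0$. Otherwise $h\equiv0$ on an interval where, by parity, $a>0$. Here $b\equiv0$ is impossible, since it would give both $a^2=\mu$ and $\dot a=-\kappa a$. On a subinterval with $b\ne0$, equation (12) gives $\dot a=0$, and $\dot c=0$ then gives $\dot b=0$. Hence $\Omega$ and $x$ are constant, and $\dot S_z=0$ forces $S_y=0$. The orbit is stationary.

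Solutions of equations (2) are analytic in time. In proving (L) we may therefore assume that the zeros of $ah$ are isolated, and that $\Omega>0$ at the late zeros of $a$.

Consider a zero of $a$ at which $E=\Omega(b^2+\mu)$ has the sign of $\mu$. As it is approached, $c\to\pm\infty$, where the upper sign refers to $\mu>0$. Put $\phi_\infty=0$ for $\mu>0$ and $\phi_\infty=\pi$ for $\mu<0$. Near the crossing, $h$ has the sign of $\mu$ whenever $b\le0$, so the branch rule gives $\phi-\phi_\infty=\pm\arcsin(b/R)$. It follows that $G-2\kappa R^2\phi_\infty\to E$. Now write $\chi=\phi_\infty+z/(2\kappa R^2)$. For fixed $z$ with the sign of $\mu$, expansion gives
$$
J\to\frac{\kappa^2\mu^2}{z}-z,\qquad \Gamma-2\kappa R^2\phi_\infty\to\frac{\kappa^2\mu^2}{z},
$$
locally uniformly in $z$. Since $\Gamma$ is monotonic, the root of equation (10) satisfies $z\to\kappa^2\mu^2/E$. Thus $V$ is continuous across $a=0$, with
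$$
V\big|_{a=0}=E-\frac{\kappa^2\mu^2}{E}. \tag{13}
$$

For $U>0$, both $a_\chi>0$ and the sign condition on $E$ hold automatically. At a zero of $h$ with $b>0$, $V$ is smooth. A zero with $b=0$ is the point $R=0$, where $V$ is continuous and equals $E$. At a zero with $b<0$, the hypothesis $\Omega\ge0$ gives $\dot a<0$, so $\dot h>0$ by equation (12). The branch of $\phi$ then drops by $2\pi$, so $G$ drops by $4\pi\kappa R^2$ and $V$ jumps downwards. Hence $V$ decreases along the entire late trajectory.

For $U<0$, equation (6) shows that $e^{\kappa t}E$ is non-increasing. If $E$ never becomes negative, then $\int^\infty e^{\kappa t}\Omega\,dt$ is finite. Since $\dot\Omega$ is bounded, $\Omega\to0$ and hence $a\to0$, so (L) holds. We may therefore assume that $E<0$ at late times. Then $h<0$ whenever $b\le0$, so $\phi$ is the ordinary angle on the arc and has no jumps.

We still need $a_\chi>0$. This is equivalent to $\chi>\phi_0$, and thus to $D<0$, where
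$$
D=G-\Gamma(c,\phi_0),\qquad \dot D=[p(\phi)-p(\phi_0)]\,\dot c .
$$
The derivative follows from equations (8) and (9), because $a=0$ at $\phi_0$. If $D\ge0$ and $b>0$, then $h=b[\Gamma(c,\phi)-G]<-bD\le0$. Consequently
$$
a\neq0,\quad E\le0,\quad D\ge0\qquad\Longrightarrow\qquad \dot D<0. \tag{14}
$$
Near a zero of $a$ we found $\pi-\chi=O(R^{-2})$, whereas $\pi-\phi_0\simeq\sqrt{|\mu|}/R$, so $D<0$ there. There are thus two possibilities. Either $a\ne0$ and $D\ge0$ at all late times, and $D$ decreases. Or the trajectory eventually has $D<0$ whenever $a\ne0$, and $V$ decreases.

We can now complete the proof of (L). Suppose that a limit point $q$ has $ah\ne0$, and let $W$ be the decreasing function, $V$ or $D$. Then $W$ is smooth near $q$, with $\dot W(q)<0$. The only case needing comment is $U<0$ with $W=V$, where we must exclude $D(q)=0$. If that held, equation (14) would give $D>0$ on the backward orbit of $q$, which also belongs to the limit set.

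Choose times $t_k\to\infty$ at which the trajectory tends to $q$. By monotonicity, $W(t)\to W(q)$. However, for small fixed $\tau>0$, the values $W(t_k+\tau)$ tend to a limit below $W(q)$. This contradiction shows that $ah=0$ on the limit set. Since that set is invariant, (L) follows. If there are finitely many steady states off $\Sigma$, connectedness shows that *the limit set is either one steady state or a subset of $\Sigma$.*

The convergence in (i) is now immediate, because $\Omega$ cannot change sign when $|U|N\le2|\omega|$. The set $\Sigma$ is empty, except at equality. It is then a line over one pole of the Bloch sphere, on which $\dot b=-\kappa b$, and its only compact invariant subset is a steady state.

To identify the typical limit, linearise about $\Downarrow$ or $\Uparrow$. The characteristic polynomial is [6]
$$
P(\lambda)=[(\lambda+\kappa)^2+\Omega^2](\lambda^2+\omega_0^2)+8g^2\omega_0\Omega S_z .
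$$
Its third Hurwitz determinant is $-32\kappa^2g^2\omega_0\Omega S_z$, so a pole with $\Omega S_z>0$ is linearly unstable. For $\omega>|U|N/2$ this applies to $\Uparrow$. In this range $f$ is strictly monotonic or constant on the sphere, and $f(N/2)>0$. There is therefore one superradiant pair if $f(-N/2)<0$, that is for $g>g_\Downarrow$, and none otherwise. When the pair exists, $\Downarrow$ is unstable because $P(0)=\omega_0f(-N/2)<0$.

We turn to $|U|N>2|\omega|$. On $\Sigma$, writing $S_x+iS_y=re^{i\theta}$ gives [5]
$$
\dot\theta=\omega_0+Ub^2,\qquad \dot b=-\kappa b-2gr\cos\theta. \tag{15}
$$
This flow has steady states only if $U<0$ and $g\ge g_*$. Otherwise the Poincaré–Bendixson theorem, applied to the invariant annulus $|b|\le gN/\kappa$, gives a periodic orbit $C$ encircling the cylinder. The divergence is $-\kappa$, so two such orbits cannot bound an invariant region. Hence $C$ is unique on $\Sigma$, its Floquet exponent within $\Sigma$ is $-\kappa$, and parity acts on it as a shift by half its period $T$. Since $g_*\to\infty$ as $|U|N$ decreases to $2|\omega|$, this completes (i).

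For (ii) we must control the sign of $\Omega$. We use an invariant cone, as in the theory of the overdamped pendulum [12] and of inertial manifolds [13]. Consider
$$
\dot\xi=-\kappa\xi+\alpha(t)\eta,\qquad \dot\eta=\beta(t)\xi,\qquad |\alpha|\le A,\quad|\beta|\le B,\quad 4AB<\kappa^2 . \tag{16}
$$
The ratio $\sigma=\xi/\eta$ obeys $\dot\sigma=-\kappa\sigma+\alpha-\beta\sigma^2$, which points inwards at $\sigma=\pm2A/\kappa$. The cone $\kappa|\xi|\le2A|\eta|$ is therefore forward invariant. Inside it, $|\dot\eta|\le(2AB/\kappa)|\eta|$ with $2AB/\kappa<\kappa/2$, so $\eta$ keeps its sign. Outside it, $d|\xi|/dt\le-\kappa|\xi|/2$.

The pair $(\xi,\eta)=(a,\Omega)$ has this form, with $\alpha=b$ and $\beta=4gUS_y$. At late times we may take $B=2g|U|N$ and $A$ arbitrarily close to $gN/\kappa$, so that condition (4) gives $4AB<\kappa^2$. A trajectory that enters the cone is governed by (L). One that never enters has $a,\Omega=O(e^{-\kappa t/2})$. In either case the limit set is one steady state or lies in $\Sigma$.

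Let $\mathcal A$ be the compact set formed by those orbits in $\Sigma$ that are bounded for all positive and negative times. They have $|b|\le gN/\kappa$. The difference $(b_1-b_2,\theta_1-\theta_2)$ of two of them obeys equations (16) with $A=gN$ and $B=2g|U|N/\kappa$, and condition (4) again suffices. This difference must always lie in the cone, since otherwise $|b_1-b_2|$ would grow without bound in the past. Distinct points of $\mathcal A$ thus have distinct angles modulo $2\pi$.

It follows that $\theta$ is strictly monotonic on each non-stationary orbit in $\mathcal A$, and cannot pass the angle of a steady state. If $\Sigma$ has no steady state, then $\theta$ is unbounded, the orbit closes after one turn, and $\mathcal A=C$.

For $U<0$ and $g>g_*$ there are four steady states on $\Sigma$, with $b^2=|\mu|$ and $S_y\ne0$. Each non-stationary orbit in $\mathcal A$ joins two neighbouring ones. At these states the linearisations along and transverse to $\Sigma$ both give
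$$
\lambda(\lambda+\kappa)=4gUbS_y .
$$
The sign of $bS_y$ alternates around the cylinder, so sinks of the full system alternate with saddles. Every connecting orbit therefore ends at a sink. A limit set containing a sink is that sink alone, so any limit set in $\Sigma$ is a single steady state. This proves the convergence in (ii).

For $U>0$, the minimum of $f$ occurs at $\Omega=0$ and equals $\omega_0\kappa^2+4g^2Ur^2>0$. The only steady states are the two poles, and both are unstable because $\Omega S_z>0$. Almost every trajectory therefore tends to $C$.

For $U<0$ and $g<g_*$, we must show that $C$ attracts only a set of measure zero. Along $C$, the equation for $\sigma$ has exactly one solution $\bar\sigma(t)$ that remains in the cone for all times. It exists because the cone is invariant, and it is unique because differences contract at a rate of at least $\kappa-4AB/\kappa$. Parity then gives $\bar\sigma(t+T/2)=-\bar\sigma(t)$, and $\bar\sigma\not\equiv0$ because $b\not\equiv0$.

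Suppose that a trajectory in the cone, with $\Omega>0$ say, tends to $C$. Its ratio $a/\Omega$ approaches $\bar\sigma$, so $a$ has infinitely many zeros. Moreover $\Omega$ decays more slowly than $e^{-\kappa t/2}$, so equation (6) makes $E$ eventually negative. On approaching $\Sigma$ we have $E\to0^-$, and equation (13) gives $V\to+\infty$ along the zeros of $a$. This contradicts the decrease of $V$.

A trajectory off $\Sigma$ that tends to $C$ must thus stay outside the cone. Its distance from $C$ is then $O(e^{-\kappa t/2})$, since the exponent within $\Sigma$ is $-\kappa$. The two Floquet exponents transverse to $\Sigma$ are $\lambda=\langle\beta\bar\sigma\rangle$ and $-\kappa-\lambda$, where the brackets denote a time average and $|\lambda|<\kappa/2$. Such trajectories therefore lie on the strong stable manifold of $C$ [10], which has codimension one. This completes (ii).

Some restriction like condition (4) is necessary, as we now show by proving (iii). Let $UN>2|\omega|$. The instability of the steady states was obtained above without condition (4), so only $C$ needs attention.

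At $\kappa=0$, equations (15) conserve $e=\omega_0b+Ub^3/3+2gr\sin\theta$. A half turn in $\theta$ followed by parity sends $e$ to $-e$. By the implicit function theorem, this map has a fixed point $e=O(\kappa)$ for small $\kappa$. By uniqueness, the resulting orbit is $C$.

Linearise in $(a,\Omega)$ about $C$, using the variables
$$
u=\frac{a}{b^2+\mu},\qquad Y=E-2\kappa u\left(\mu b-\frac{b^3}{3}\right).
$$
Equations (5) and (7) become
$$
\dot u=\frac{b\,Y}{(b^2+\mu)^2}+\kappa\,w(b)\,u,\qquad \dot Y=-4\kappa\left(\mu b+\frac{b^3}{3}\right)\dot u,\qquad w=\frac{b^4/3+2\mu b^2-\mu^2}{(b^2+\mu)^2}.
$$
Let $M$ be the evolution over half a period followed by parity, $(u,Y)\to(-u,Y)$. Then $M^2$ is the transverse Floquet matrix, and
$$
M=\begin{pmatrix}-1-\kappa\int_0^{T/2}w\,dt+O(\kappa^2)&O(1)\\ O(\kappa^2)&1+O(\kappa)\end{pmatrix}.
$$
One Floquet exponent is therefore
$$
\lambda=\kappa\langle w\rangle+O(\kappa^2), \tag{17}
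$$
where the average is over the lossless orbit $e=0$.

On that orbit the amplitude $b_{\max}$ diverges as $g\to\infty$, and $dt=|db|/(2gr|\cos\theta|)$. The period is at least $2b_{\max}/(gr)$, whereas the time per period spent in any fixed interval $|b|\le K$ is $O(1/g)$. The fraction of time in that interval thus tends to zero. Since $w$ is bounded and tends to $1/3$ at large $|b|$, we obtain $\langle w\rangle\to1/3$. Hence $\lambda>0$ for large $g$ and sufficiently small $\kappa$, which proves (iii).

Let us finally compare these conditions with the parameters of Refs. [5,6], where $\kappa=8.1$ MHz. For $UN=-40$ MHz, result (i) covers every coupling when $|\omega|\ge20$ MHz. For smaller $|\omega|$, result (ii) applies throughout $g\sqrt N<1.28$ MHz, apart from the line $g=g_*$. For the revised experimental estimate $UN=-13.3$ MHz [6], this range extends to $2.2$ MHz. At the coupling $g\sqrt N=0.791$ MHz used for the time evolution in Ref. [5], condition (4) holds for all $|U|N\le106$ MHz. Within these ranges, which include multi-phase co-existence and persistent oscillations, no undiscovered cycle or chaotic attractor can exist.

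In summary, we have determined the long time behaviour of the open Dicke model with back-reaction for all initial conditions in two explicit parameter ranges. Up to the sharp threshold $|U|N=2|\omega|$, any non-zero cavity loss brings the system to rest, however strong the coupling. Beyond it, the known phases are complete under condition (4), but the persistent oscillation loses stability in a strongly pumped cavity with small loss. We have not identified the motion that replaces it, nor treated the line $g=g_*$ or unequal couplings. These questions, and the effect of quantum fluctuations at finite $N$, remain for future work.

---

[1] K. Baumann, C. Guerlin, F. Brennecke and T. Esslinger, Nature **464**, 1301 (2010).

[2] F. Dimer, B. Estienne, A. S. Parkins and H. J. Carmichael, Phys. Rev. A **75**, 013804 (2007).

[3] D. Nagy, G. Kónya, G. Szirmai and P. Domokos, Phys. Rev. Lett. **104**, 130401 (2010).

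[4] J. Klinder, H. Keßler, M. Wolke, L. Mathey and A. Hemmerich, Proc. Natl. Acad. Sci. USA **112**, 3290 (2015).

[5] J. Keeling, M. J. Bhaseen and B. D. Simons, Phys. Rev. Lett. **105**, 043001 (2010).

[6] M. J. Bhaseen, J. Mayoh, B. D. Simons and J. Keeling, Phys. Rev. A **85**, 013817 (2012).

[7] A. L. Grimsmo and A. S. Parkins, J. Phys. B **46**, 224012 (2013).

[8] K. C. Stitely, A. Giraldo, B. Krauskopf and S. Parkins, Phys. Rev. Research **2**, 033131 (2020).

[9] D. Villaseñor, L. F. Santos and P. Barberis-Blostein, Phys. Rev. Lett. **133**, 240404 (2024); arXiv:2406.07616.

[10] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics **583** (Springer, Berlin, 1977).

[11] J. P. LaSalle, J. Differential Equations **4**, 57 (1968).

[12] M. Levi, Phys. Rev. A **37**, 927 (1988).

[13] J. Mallet-Paret and G. R. Sell, J. Amer. Math. Soc. **1**, 805 (1988).
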